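# The existence of discrete breathers is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flach and Willis proposed to predict from the Hamiltonian alone whether a lattice carries discrete breathers. We show that no algorithm can do this in general, in any lattice dimension. The obstruction already occurs for three displacement components per site, nearest neighbour coupling, a fixed phonon band and a uniformly convex rational potential. In this class the least breather energy has no computable upper bound. For homogeneous anharmonicity we give a necessary and sufficient existence criterion. It can be evaluated for scalar nearest neighbour chains, but it is undecidable for quartic chains with sixteen components. Finally, we add an acoustic branch and show that the existence of any nonconstant periodic motion of finite energy is undecidable.

## 1. Introduction

### 1.1 General remarks

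The review of Flach and Willis [1] leads up to a procedure for predicting breathers. One finds the frequencies whose harmonics avoid the phonon spectrum, and then checks whether a band edge plane wave is pushed into such a region by the anharmonicity. The authors note that some breather families may escape this test.

Rigorous existence results are available at weak coupling [2], at small amplitude [3], and from variational principles [4,5]. The variational criterion of Aubry, Kopidakis and Kadelburg [4] needs no small parameter. It asks for a trial oscillation whose mean potential energy is large enough. Energy thresholds for breathers have been studied in [6].

The natural goal is a criterion that is necessary and sufficient and can be evaluated from the coefficients of the Hamiltonian. We prove that this goal cannot be reached.

### 1.2 The models

Attach a displacement $u_n\in\mathbb R^m$ to each site $n\in\mathbb Z^d$, and let

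$$H=\tfrac12\|\dot u\|^2+U(u),\qquad U(u)=\tfrac12\,u\cdot Lu+\mathcal W(u),\qquad L=v_2-\phi_2\Delta . \tag{1.1}$$

Here $\|\cdot\|$ is the $\ell^2$ norm, $\Delta$ is the lattice Laplacian, $v_2\ge0$ and $\phi_2>0$. The anharmonic part $\mathcal W$ is the sum of the translates of a smooth even function of finitely many sites, which vanishes to fourth order at zero. The phonon band is $[\sqrt{v_2},\omega_+]$, with $\omega_+^2=v_2+4d\phi_2$.

A *breather of frequency* $\Omega$ is a nonconstant solution $u\in C^2(\mathbb R,\ell^2)$ of $\ddot u=-\nabla U(u)$ with period $2\pi/\Omega$, not necessarily the least period. It is *nonresonant* if no positive multiple of $\Omega$ lies in the band, which is the generic existence condition of [1]. It is *symmetric* if $u(t+\pi/\Omega)=-u(t)$.

We use Post's correspondence problem [7]. An instance is a list of $k$ pairs $(\alpha_j,\beta_j)$ of words in the digits $1,2$. A *solution of length* $M$ is a sequence $j_1=1,j_2,\dots,j_M$ with

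$$\alpha_{j_1}\cdots\alpha_{j_M}=\beta_{j_1}\cdots\beta_{j_M}.$$

No algorithm decides whether a solution exists, even for $k=5$ (Neary [8], with a correction in [9]). Fixing $j_1=1$ is harmless, since each pair can be tried as the first one. By repeating pairs, the same holds for each $k\ge5$.

### 1.3 Results

**Theorem 1.** *Fix $d\ge1$. From any list of $k$ pairs one can compute a lattice (1.1) with $m=3$ and nearest neighbour coupling, whose site and bond potentials are rational functions with rational coefficients, such that:*

*(a) $v_2=\phi_2=1$, and $\frac12\le\nabla^2U\le5d+\frac32$ on all of $\ell^2$. The Taylor expansion of $U$ through order $2k+3$ does not depend on the list.*

*(b) If the list has a solution, there is $\Omega_1>\omega_+$ such that exponentially localized breathers exist for almost every $\Omega\in(\omega_+,\Omega_1)$.*

*(c) If there is no solution of length $\le M$, the energy $E$ of every nonresonant breather satisfies*

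$$(1+4E)^3>\frac{16^{M-1}}{k+2}. \tag{1.2}$$

*In particular, nonresonant breathers exist if and only if the list has a solution. Their existence is therefore undecidable.*

**Theorem 2.** *Let $\mathcal W$ be a homogeneous polynomial of even degree $p\ge4$, and fix $\Omega>\omega_+$. A symmetric breather of frequency $\Omega$ exists if and only if $\mathcal W(u)>0$ for some $u\in\ell^2$.*

*For chains with rational coefficients, this condition is decidable when $m=1$ and the coupling is nearest neighbour. It is undecidable for nearest neighbour coupling with $(m,p)=(3,14)$ or $(16,4)$, and for $(m,p)=(1,28)$ with coupling of range 19.*

The last result does not depend on any nonresonance or symmetry requirement. Its model has an acoustic branch in addition to the optical band.

**Theorem 3.** *From any list one can compute a nearest neighbour chain with seven components per site and a nonnegative, smooth, algebraic potential, with the following property. If the list has a solution, the chain has a nonresonant breather of frequency 3 and compact support. Otherwise it has no nonconstant periodic solution of finite energy.*

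### 1.4 Relation to earlier work

The model for results of this type is the undecidability of the spectral gap of quantum lattices [10]; see [11] for a survey. In classical dynamics, undecidability is known for long-time behaviour [12], for driven dissipative optical networks with time-dependent couplings [13], and for Lyapunov stability of polynomial vector fields [14]. Undecidable positivity problems for polynomials of matrix product form appear in [15]. We know of no earlier result on the existence of breathers.

Several tools are borrowed. The encoding of word pairs by $3\times3$ matrices is Paterson's [16]. Its version with decimal fractions and a gap estimate follows Rote [9]. Contracting matrices were used to prove the undecidability of a borderline inequality by Blondel and Tsitsiklis [17]. Our existence lemma is a mountain pass form of the criterion in [4].

The new step is Lemma 4. It stores a computation in the spatial profile of a configuration and shows that inexact computations cannot produce an energy gain. This makes the existence and nonexistence conditions meet exactly.

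## 2. Existence and nonexistence conditions

This section collects three facts about the lattices (1.1). We use the phase $\tau=\Omega t$, write a prime for $\partial_\tau$, and denote the average over $\tau\in[0,2\pi]$ by $\langle\cdot\rangle$. The equation of motion is

$$\Omega^2u''+\nabla U(u)=0. \tag{2.1}$$

### 2.1 Necessary conditions

Define

$$\Gamma(u)=\omega_+^2\|u\|^2-u\cdot\nabla U(u).$$

**Lemma 1.** *A symmetric breather with $\Omega>\omega_+$ satisfies $\langle\Gamma(u)\rangle<0$.*

*Proof.* Multiply (2.1) by $u$ and average. Since $u$ has mean zero,
$$\langle u\cdot\nabla U\rangle=\Omega^2\langle\|u'\|^2\rangle\ge\Omega^2\langle\|u\|^2\rangle>\omega_+^2\langle\|u\|^2\rangle.\qquad\square$$

**Lemma 2.** *If $0<c\le\nabla^2U\le4\omega_+^2$, every breather with $\Omega>\omega_+$ is symmetric.*

*Proof.* The function $-u(\tau+\pi)$ also solves (2.1). Hence $w=u(\tau)+u(\tau+\pi)$ solves $\Omega^2w''+B(\tau)w=0$, where $B$ is an average of Hessians of $U$.

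Write $w=w_0+\tilde w$ with $w_0=\langle w\rangle$. Only even harmonics occur in $w$, so $\langle\|\tilde w'\|^2\rangle\ge4\langle\|\tilde w\|^2\rangle$. Testing the equation with $\tilde w-w_0$ gives

$$0=-\Omega^2\langle\|\tilde w'\|^2\rangle+\langle\tilde w\cdot B\tilde w\rangle-\langle w_0\cdot Bw_0\rangle\le-4(\Omega^2-\omega_+^2)\langle\|\tilde w\|^2\rangle-c\|w_0\|^2 .$$

Thus $w=0$. $\square$

### 2.2 A sufficient condition

Let $Y$ be the space of $H^1$ loops in $\ell^2$ with $u(\tau+\pi)=-u(\tau)$, normed by $\|u\|_Y^2=\langle\|u'\|^2\rangle$. The action

$$S_\Omega(u)=\tfrac12\Omega^2\|u\|_Y^2-\langle U(u)\rangle$$

is $C^1$ on $Y$. Since $\nabla U$ is odd, its nonzero critical points are symmetric breathers.

We use the following theorem of Jeanjean [18]. Let $I_\lambda=A-\lambda B$ be $C^1$ functionals on a Banach space, with $\lambda$ in an interval of positive numbers, $B\ge0$, and $A(u)\to\infty$ as $\|u\|\to\infty$. Suppose that, for each $\lambda$, the mountain pass level between two fixed points exceeds the values of $I_\lambda$ at both points. Then for almost every $\lambda$ there is a bounded Palais–Smale sequence at that level.

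**Lemma 3.** *Suppose $S_{\Omega_1}(u^0)<0$ for some $u^0\in Y$ and $\Omega_1>\omega_+$. An exponentially localized symmetric breather exists*

*(i) for almost every $\Omega\in(\omega_+,\Omega_1)$, if $U\ge0$;*

*(ii) for $\Omega=\Omega_1$, if $\mathcal W$ is homogeneous of degree $p\ge4$.*

*Proof.* Put $a_n=\max_\tau|u_n|$. The Sobolev inequality at each site gives $\sum a_n^2\le C\|u\|_Y^2$. Also

$$q(u):=\Omega^2\|u\|_Y^2-\langle u\cdot Lu\rangle\ge(\Omega^2-\omega_+^2)\|u\|_Y^2 .$$

Therefore $S_\Omega=\frac12q+O(\|u\|_Y^4)$ has a positive mountain pass level between $0$ and $u^0$ whenever $\omega_+<\Omega\le\Omega_1$.

In case (i), Jeanjean's theorem applied to $\Omega^{-2}S_\Omega$ gives a bounded Palais–Smale sequence at this level for almost every $\Omega$. In case (ii), the mountain pass theorem [19] gives a Palais–Smale sequence. It is bounded because $pS_\Omega(u)-S_\Omega'(u)u=(p/2-1)q(u)$.

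Along such a sequence,

$$q(u)=\langle u\cdot\nabla\mathcal W\rangle+o(1)\le C\sup_na_n^2+o(1).$$

If $\sup_na_n$ tended to zero along a subsequence, then $u\to0$ in $Y$, contradicting the positive level. After lattice translations we may thus assume that $a_0$ stays bounded away from zero.

A subsequence converges weakly in $Y$, and uniformly in $\tau$ at each site. Its limit is nonzero. It is a critical point, because we can pass to the limit against test functions of finite spatial support.

For the decay, note that the $j$th harmonic satisfies $(j^2\Omega^2-L)\hat u_j=(\widehat{\nabla\mathcal W})_j$. By the Neumann series, the entries of $(j^2\Omega^2-L)^{-1}$ are bounded by $Ce^{-2\nu|n-n'|}$ for some $\nu>0$, uniformly in odd $j$. Hence $b_n=\langle|u_n|^2\rangle^{1/2}$ obeys

$$b_n\le\sum_{n'}e^{-2\nu|n-n'|}\eta_{n'}b_{n'},\qquad \eta_{n'}\to0\ \text{ as }|n'|\to\infty .$$

Multiply by $\min(e^{\nu|n|},R)$, take the supremum, and absorb the terms with large $|n'|$ on the left. The resulting bound is independent of $R$, so $b_n\le Ce^{-\nu|n|}$. By (2.1), $a_n$ decays exponentially too. $\square$

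## 3. Storing a computation in a chain

We now construct a polynomial bond energy $P$ on $\mathbb R^3\times\mathbb R^3$. Its sum along a chain will take a negative value exactly when the list has a solution.

### 3.1 Words and matrices

For a word $\alpha$, let $|\alpha|$ be its length and $0.\alpha$ the corresponding decimal fraction. Set

$$T_j=\begin{pmatrix}1&0.\alpha_j&-0.\beta_j\\0&10^{-|\alpha_j|}&0\\0&0&10^{-|\beta_j|}\end{pmatrix},\qquad A_j=8^{-j}T_j,\qquad e_*=\begin{pmatrix}0\\1\\1\end{pmatrix},\qquad g=T_1e_* .$$

We have $\|T_j\|\le2$, so $\|A_j\|\le\frac14$. The matrices $A_j$ are invertible. So are the differences $A_i-A_j$ for $i\ne j$, because they are triangular and $8^{i-j}$ is not a power of 10.

If $\alpha,\beta$ are the concatenations along $j_1,\dots,j_l$, then

$$T_{j_l}\cdots T_{j_1}e_*=(0.\alpha-0.\beta,\ 10^{-|\alpha|},\ 10^{-|\beta|}). \tag{3.1}$$

For $\alpha=\beta$ this vector is parallel to $e_*$. Otherwise the two fractions first differ at a decimal place $i\le\min(|\alpha|,|\beta|)+1$, and $|0.\alpha-0.\beta|\ge\frac79\,10^{-i}$. The other two entries of (3.1) are then at most 13 times the modulus of the first. So the vector $y$ in (3.1) satisfies $|y|\le20|y_1|$.

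Let $\mathcal R_0=\{0\}$. For $M\ge1$, let $\mathcal R_M$ be the union of the lines spanned by $A_{j_l}\cdots A_{j_2}g$ with $1\le l\le M$, where $l=1$ stands for $g$ itself. Write $\delta_M(x)=\operatorname{dist}(x,\mathcal R_M)$.

Suppose there is no solution of length $\le M$. For $y\in\mathcal R_M$ and any $x\in\mathbb R^3$ we have $|x|\le20|y_1|+|x-y|\le20|x_1|+21|x-y|$. Thus

$$|x|\le20|x_1|+21\,\delta_M(x). \tag{3.2}$$

### 3.2 The bond polynomial

For a bond $(x,x')$ put $\rho=|x|^2+|x'|^2$ and define the quadratic forms

$$D_0=|x|^2+\operatorname{dist}(x',\mathbb Rg)^2,\qquad D_j=|x'-A_jx|^2\ \ (1\le j\le k),\qquad D_*=x_1^2+|x'|^2 .$$

They vanish when the bond starts a computation, appends the pair $j$, or ends a successful computation, respectively. Each is at most $2\rho$, and $D_0\le\rho$.

The kernels of any two of these $k+2$ forms meet only at zero. We can therefore compute a rational $\gamma\in(0,1]$ such that the sum of any two of them is at least $2\gamma\rho$. At each point, at most one of them is then smaller than $\gamma\rho$.

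Let $\mu$ be the smallest of the $k+2$ values, and let $N=k+1$. Then

$$D_0D_1\cdots D_kD_*\ge\mu(\gamma\rho)^N. \tag{3.3}$$

With $K=160^2$ and $\kappa=\gamma^N2^{-N}K^{-N-1}$, define

$$P=D_0D_1\cdots D_k\,(D_*-\kappa\rho). \tag{3.4}$$

This polynomial is homogeneous of degree $2N+2=2k+4$ and has rational coefficients. For a configuration $u$ on $\mathbb Z$, a subscript $n$ on $P$, $\rho$ or $\mu$ refers to the bond $(u_n,u_{n+1})$.

A solution $j_1,\dots,j_M$ defines a configuration $\xi$ by

$$\xi_1=g,\qquad \xi_l=A_{j_l}\xi_{l-1}\ \ (2\le l\le M),\qquad \xi_n=0\ \text{ elsewhere}. \tag{3.5}$$

On the bond $(\xi_M,0)$ we have $D_*=0$ and $D_0,\dots,D_k>0$. On every other bond one of $D_0,\dots,D_k$ vanishes. Hence

$$P_M(\xi)<0,\qquad P_n(\xi)=0\quad(n\ne M). \tag{3.6}$$

### 3.3 Inexact computations

A general configuration need not follow the rules. It might make small errors in order to reach the region where $P<0$. The next lemma shows that the errors cost more than can be gained. We allow a weight, because the potentials in Theorem 1 saturate.

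**Lemma 4.** *Let $f>0$ be nonincreasing on $[0,\infty)$, with $s^Nf(s)$ nondecreasing, and set $\Psi(s)=s^{N+1}f(s)$. If there is no solution of length $\le M$, then for every $u\in\ell^2(\mathbb Z,\mathbb R^3)$,*

$$\sum_nf(\rho_n)P_n\ge-16^{-M}\sum_n\Psi(\rho_n). \tag{3.7}$$

*Proof.* Call a bond *critical* if $D_*<2\kappa\rho$. On other bonds $D_*-\kappa\rho\ge D_*/2$. Using (3.3), the bound $\mu\le\rho$ and the monotonicity of $s^Nf(s)$, we get

$$f(\rho)P\ge\tfrac12\gamma^N\Psi(\mu)-2^N\kappa\,\Psi(\rho)\,\mathbf 1_{\rm critical}. \tag{3.8}$$

We now bound the critical terms by errors on earlier bonds. For every bond and every $l\ge1$,

$$\delta_l(x')\le\tfrac14\delta_{l-1}(x)+\sqrt\mu .$$

If $\mu=D_j$ with $1\le j\le k$, this follows from $A_j\mathcal R_{l-1}\subset\mathcal R_l$ and $\|A_j\|\le\frac14$. If $\mu=D_0$ or $\mu=D_*$, it follows from $\mathbb Rg\subset\mathcal R_l$. Iterating, we obtain

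$$\delta_M(u_n)\le4^{-M}|u_{n-M}|+\sum_{i=1}^M4^{1-i}\sqrt{\mu_{n-i}}\le4^{-M}\sqrt{\rho_{n-M}}+4\max_{1\le i\le M}2^{-i}\sqrt{\mu_{n-i}} .$$

Since $2\kappa<10^{-4}$, a critical bond has $|x_1|\le0.01\sqrt\rho$ and $|x|\ge0.99\sqrt\rho$. By (3.2), $\sqrt\rho\le32\,\delta_M(x)$. So on each critical bond

$$\rho_n\le K\max\Big\{16^{-M}\rho_{n-M},\ \max_{1\le i\le M}4^{-i}\mu_{n-i}\Big\}.$$

The function $\Psi$ is increasing. It satisfies $\Psi(Ks)\le K^{N+1}\Psi(s)$, and $\Psi(\lambda s)\le\lambda\Psi(s)$ for $0\le\lambda\le1$. Apply $\Psi$ to the last inequality, replace the maximum by a sum, and add over the critical bonds:

$$\sum_{\rm critical}\Psi(\rho_n)\le K^{N+1}\Big[16^{-M}\sum_n\Psi(\rho_n)+\tfrac13\sum_n\Psi(\mu_n)\Big].$$

All these sums converge because $u\in\ell^2$. Insert this into the sum of (3.8). Since $2^N\kappa K^{N+1}=\gamma^N$,

$$\sum_nf(\rho_n)P_n\ge\tfrac16\gamma^N\sum_n\Psi(\mu_n)-\gamma^N16^{-M}\sum_n\Psi(\rho_n),$$

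which implies (3.7). $\square$

## 4. Lattices with a convex potential

Here we prove Theorem 1 and draw its consequences.

### 4.1 The Hamiltonian

Let $\omega_+^2=1+4d$, let $e_1,\dots,e_d$ be the lattice unit vectors, and put

$$G(r)=\frac{|r|^2}{2(1+|r|^2)},\qquad F=\frac{P}{(1+\rho)^N}.$$

Each second derivative of $F$ is a polynomial of degree at most $2N+4$ divided by $(1+\rho)^{N+2}$. It is therefore bounded by the sum of the moduli of the coefficients of that polynomial. So we can compute a rational $\varepsilon\in(0,\frac12]$ with $\varepsilon\|\nabla^2F\|\le\frac1{16}$. The potential is

$$U(u)=\sum_n\Big[\tfrac12\omega_+^2|u_n|^2-\sum_{i=1}^dG(u_n+u_{n+e_i})-\tfrac14G(u_n)^2-\varepsilon F(u_n,u_{n+e_1})\Big]. \tag{4.1}$$

Its quadratic part is $\frac12u\cdot(1-\Delta)u$. The list enters only through $\varepsilon F$, which vanishes to order $2k+4$.

With $s=|r|^2$, the eigenvalues of $\nabla^2G$ are $(1+s)^{-2}$ and $(1-3s)(1+s)^{-3}$. Both lie in $[-\frac14,1]$. The first two terms of (4.1) thus have a Hessian between $1$ and $1+5d$.

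From $|\nabla G|^2\le\frac14$ and $G\le\frac12$, the Hessian of the third term has norm at most $\frac38$. The fourth contributes at most $\frac18$, since each site belongs to two bonds in the direction $e_1$. This proves (a), and it gives $U(u)\ge\frac14\|u\|^2$.

### 4.2 Lists with a solution

Place the configuration $\xi$ of (3.5) on one lattice line in the direction $e_1$, and take $u^0=R\,\xi\cos\tau$. The function $G$ is bounded, and only finitely many bonds are excited. Dominated convergence gives

$$\lim_{R\to\infty}\frac{2S_\Omega(u^0)}{R^2}=\tfrac12(\Omega^2-\omega_+^2)\|\xi\|^2+\varepsilon\,\frac{P_M(\xi)}{\rho_M(\xi)^N}.$$

By (3.6), this is negative for some $\Omega=\Omega_1>\omega_+$. Lemma 3(i) now proves (b).

### 4.3 Lists without a short solution

The band contains $[1,2]$, so every frequency $\Omega\le\omega_+$ has a multiple in the band. A nonresonant breather thus has $\Omega>\omega_+$. By (a) and Lemma 2 it is symmetric. By Lemma 1 there is a time at which $\Gamma(u)<0$.

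Write $s_n=|u_n|^2$ and $r_{n,i}=u_n+u_{n+e_i}$. Differentiating (4.1) gives

$$\Gamma(u)=\sum_{n,i}\frac{|r_{n,i}|^2}{(1+|r_{n,i}|^2)^2}+\frac14\sum_n\frac{s_n^2}{(1+s_n)^3}+2\varepsilon\sum_nf(\rho_n)P_n, \tag{4.2}$$

where the last sum runs over the bonds in the direction $e_1$, and

$$f(s)=\frac{N+1+s}{(1+s)^{N+1}} .$$

This weight is decreasing. With $t=s/(1+s)$ we have $s^Nf(s)=t^N(N+1-Nt)$, which increases for $0\le t\le1$. Hence Lemma 4 applies on every lattice line.

Moreover $\Psi(s)\le(N+1)s^2$, $\sum\rho_n^2\le4\sum s_n^2$ and $s_n\le4E$. So $\Gamma(u)<0$ implies

$$\frac{\sum s_n^2}{4(1+4E)^3}<4(k+2)\,16^{-M}\sum s_n^2 .$$

This is (1.2). If the list has no solution at all, (1.2) would hold for every $M$, so there is no nonresonant breather. Theorem 1 is proved. $\square$

### 4.4 Consequences

*Band edge data.* On the upper band edge wave all $r_{n,i}$ vanish, and the quartic term of (4.1) is $-|u_n|^4/16$. The frequency of this wave initially moves into the band for every list. The test of [1] thus gives the same negative answer for all members of the family. Since $k$ may be as large as we like, no fixed order of perturbation theory distinguishes the members that have breathers.

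*Energy thresholds.* By (1.2), the threshold grows at least exponentially with the length of the shortest solution. No computable function of the coefficients can bound the least breather energy from above for all members that have breathers. Such a function would bound that length and so decide Post's problem.

*Provability.* If ZFC is consistent, some lattice (4.1) has no nonresonant breather although ZFC cannot prove this. Otherwise we could decide Post's problem by searching in parallel for a solution and for a proof that breathers are absent. Consistency rules out such a proof when a solution exists, since the solution can be verified and Theorem 1 is provable in ZFC.

## 5. Polynomial lattices

We turn to Theorem 2. Saturation was needed above because a nonnegative even polynomial $U$ that is not harmonic always has breathers above the band, by Lemma 3(i). In this section $\mathcal W$ may have either sign, as in the soft quartic chains of [1].

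### 5.1 The criterion

If $\mathcal W\le0$, then $\Gamma(u)=\omega_+^2\|u\|^2-u\cdot Lu-p\,\mathcal W(u)\ge0$. Lemma 1 excludes symmetric breathers above the band.

If $\mathcal W(\xi)>0$, then $S_\Omega(R\,\xi\cos\tau)<0$ for large $R$. Lemma 3(ii) gives a breather of frequency $\Omega$.

### 5.2 A decidable case

Let $m=d=1$ and $\mathcal W=\sum W(u_n,u_{n+1})$. We claim that $\mathcal W\le0$ if and only if there is a real $c$ with

$$W(x,y)\le c\,(y^p-x^p)\qquad\text{for all }x,y. \tag{5.1}$$

Sufficiency follows by summing over the bonds. For necessity we use the storage function argument of control theory [20]. Let $B(x)$ be the supremum of $\sum_{n<0}W(u_n,u_{n+1})$ over finitely supported $u$ with $u_0=x$.

If $\mathcal W\le0$, then $W(0,x)\le B(x)\le-W(x,0)$, so $B$ is finite. By scaling, $B(x)=cx^p$. Appending a site gives $B(y)\ge B(x)+W(x,y)$, which is (5.1). This condition involves three real variables and is decidable by Tarski's theorem [21].

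As an example, take the quartic chain of [1], with $4\mathcal W=\sum[v_4u_n^4+\phi_4(u_n-u_{n+1})^4]$. The ratio $\sum(u_n-u_{n+1})^4/\sum u_n^4$ lies in $[0,16]$. Long uniform and long staggered blocks approach the two ends. The criterion is therefore

$$\max(v_4,\ v_4+16\phi_4)>0,$$

whereas the band edge test sees only the second entry.

### 5.3 Three components, and one component

Take $\mathcal W=-\sum P_n$. By (3.6), and by Lemma 4 with $f=1$ and $M\to\infty$, it is positive somewhere exactly when the list has a solution. For $k=5$ this gives $(m,p)=(3,14)$.

For a scalar sequence $u$, put $\zeta_j=u_j\,(u_{j+1},u_{j+3},u_{j+7})\in\mathbb R^3$ and

$$\widetilde{\mathcal W}(u)=-\sum_jP(\zeta_j,\zeta_{j+12}).$$

This form has degree 28 and range 19. It is the sum of twelve copies of $\mathcal W$, one for each residue of $j$ modulo 12. So it is nonpositive if $\mathcal W$ is.

Given a solution, set $u_{12l}=1$ and $(u_{12l+1},u_{12l+3},u_{12l+7})=\xi_l$ for $1\le l\le M$, and set all other entries to zero. Then $\zeta_{12l}=\xi_l$ and every other $\zeta_j$ vanishes. Hence $\widetilde{\mathcal W}(u)=\mathcal W(\xi)>0$.

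### 5.4 Quartic anharmonicity

The degree can be lowered to four at the price of more components. Give each site a slot $a^0\in\mathbb Re_*$ and slots $a^1,\dots,a^k\in\mathbb R^3$, so that $m=3k+1$. Put $A_0=0$ and

$$x_n=\sum_{j=0}^ka_n^j,\qquad y_n=\sum_{j=0}^kA_ja_n^j .$$

Define $z_n\ge0$ and $\mathcal W$ by

$$z_n^4=\sum_{i<j}|a_n^i|^2|a_n^j|^2+|x_{n+1}-y_n|^2\operatorname{dist}(x_{n+1},\mathbb Rg)^2,$$

$$\mathcal W=\sum_n\Big[\,|a_n^0|^4-\big(49(k+1)\big)^4z_n^4\Big].$$

This is a nearest neighbour quartic form with rational coefficients.

Given a solution, put $\xi_l$ in slot $j_{l+1}$ at site $l$ for $1\le l<M$. Put $\xi_M$, which is parallel to $e_*$, in slot 0 at site $M$. Leave all other slots empty. Then every $z_n$ vanishes and $\mathcal W>0$.

Now suppose there is no solution, and let $h_n$ be the distance from $x_n$ to $\bigcup_M\mathcal R_M$. Let $j$ be a slot of largest norm at site $n$. Every other slot has norm at most $z_n$, so

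$$|x_n-a_n^j|\le kz_n,\qquad|y_n-A_jx_n|\le\tfrac12kz_n .$$

At least one of $|x_{n+1}-y_n|$ and $\operatorname{dist}(x_{n+1},\mathbb Rg)$ is at most $z_n$. In either case

$$h_{n+1}\le\tfrac14h_n+(k+1)z_n .$$

Since $h\in\ell^4$, this gives $\|h\|_4\le\frac43(k+1)\|z\|_4$.

The first coordinate of $a_n^0$ is zero. If slot 0 is the largest, (3.2) with $M\to\infty$ gives $|a_n^0|\le21(h_n+kz_n)$. Otherwise $|a_n^0|\le z_n$, and the same bound holds. Therefore $\|a^0\|_4\le49(k+1)\|z\|_4$, that is, $\mathcal W\le0$.

Taking $k=5$ completes the proof of Theorem 2. $\square$

## 6. Excluding all periodic motions

Theorem 1 leaves open whether exceptional resonant breathers exist when the list has no solution. We now prove Theorem 3, where all periodic motions are excluded. The mechanism is a force of one sign acting on an acoustic coordinate. A related averaging argument excludes breathers in chains with repulsive forces [22].

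### 6.1 The chain

The site variables are $\psi=(z,a,b)\in\mathbb C^3$ and $y\in\mathbb R$. Let $[\alpha]$ be the integer with decimal digits $\alpha$, and put

$$B_j\psi=\big(z,\ 10^{|\alpha_j|}a+[\alpha_j]z,\ 10^{|\beta_j|}b+[\beta_j]z\big),\qquad\sigma(\psi)=(|z|^2-1)^2 .$$

For a bond $(\psi,\psi')$ define

$$\begin{aligned}Q={}&\big(|\psi|^2+|\psi'|^2\big)^2\,\Big(|\psi|^2+|\psi'-B_1(z',0,0)|^2+\sigma(\psi')\Big)\\&\times\Big(|\psi'|^2+|a-b|^2+\sigma(\psi)\Big)\prod_{j=1}^k\Big(|\psi'-B_j\psi|^2+\sigma(\psi)\Big)\ \ge0 .\end{aligned}$$

Suppose $Q$ vanishes on every bond of a configuration in $\ell^2$. Then each nonzero site has $|z|=1$, so there are finitely many such sites. A maximal block of them starts at $B_1(z,0,0)$, proceeds by the maps $B_j$, and ends with $a=b$. It therefore spells a solution. Conversely, every solution gives such a block.

With $\chi_n=\sigma(\psi_n)/(1+|z_n|^2)^2\in[0,1]$ and $\theta(y)=y+\sqrt{1+y^2}$, let

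$$\begin{aligned}U=\sum_n\Big[&\tfrac92|\psi_n|^2-\chi_n\chi_{n+1}\Big(|\psi_n|^2+|\psi_{n+1}|^2+\tfrac12|\psi_n+\psi_{n+1}|^2\Big)\\&+\tfrac12(y_{n+1}-y_n)^2+\theta(y_n)\,Q_n\Big].\end{aligned}$$

Both $\theta$ and $\theta'$ are positive, and

$$U\ge\tfrac12\|\psi\|^2+\tfrac12\sum_n(y_{n+1}-y_n)^2 .$$

The phonon spectrum consists of the optical band $[1,\sqrt5]$ and the acoustic band $[0,2]$.

### 6.2 The two cases

Let $\xi$ be a block that spells a solution, and consider $\psi=e^{3it}\xi$, $y=0$. Each $Q_n$ is at its minimum value zero, so these terms exert no force. The terms containing $\chi_n\chi_{n+1}$ exert none either: $\chi$ has a double zero on the block, and their last factor has a double zero on empty bonds. The equations reduce to $\ddot\psi=-9\psi$, which holds. This is the required breather.

Now suppose that the list has no solution, and take any periodic motion of finite energy. Averaging the equation for $y_n$ over a period gives

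$$\bar r_n-\bar r_{n-1}=\langle\theta'(y_n)Q_n\rangle\ge0,\qquad\bar r_n=\langle y_{n+1}-y_n\rangle .$$

The sequence $\bar r$ is nondecreasing and belongs to $\ell^2(\mathbb Z)$, so it vanishes. Hence $Q_n=0$ for all $n$ and all times, which forces $\psi=0$.

The field $y$ then solves the harmonic chain. Since $\dot y\in\ell^2$, any nonvanishing harmonic of $y$ at nonzero frequency would be an $\ell^2$ eigenvector of $\Delta$. There are no such eigenvectors, so $y$ is constant in time. Theorem 3 is proved. $\square$

## 7. Conclusions

### 7.1 Summary

For homogeneous anharmonicity, symmetric breathers above the band exist exactly when the anharmonic energy is positive on some configuration. For scalar nearest neighbour chains this is a finite test.

In general, no effective criterion for the existence of breathers is both necessary and sufficient. This remains true for uniformly convex potentials with a fixed phonon band, and the energy thresholds of such lattices have no computable bound. All our potentials are algebraic, so sign questions about finitely many sites are decidable [21]. The undecidability comes from the unbounded spatial extent that a breather may have.

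### 7.2 Unsolved problems

Our lattices are specially constructed, and we do not claim that their lack of breathers survives perturbation. We also make no claim about the stability of the breathers obtained.

We do not know whether two components suffice in Theorem 1, or whether the problem is decidable for scalar nearest neighbour chains with general rational potentials. It also remains open whether Theorem 3 holds for lattices without an acoustic branch.
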